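\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\tP}{\widetilde{\mathbf{P}}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\RGG}{\mathsf{RGG}_\infty(n,d,p)}
\newcommand{\Gnp}{\mathsf{G}(n,p)}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pl}{\mathsf{pl}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\bx}{\mathbf{x}}
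\newcommand{\by}{\mathbf{y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}

\title{The Detection Threshold for $L_\infty$ Geometry\\ in Random Geometric Graphs:\\ Optimality of 4-Cycles and Cavity Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the random geometric graph $\RGG$, whose $n$ vertices are uniform points of the $d$-dimensional torus and whose edges join points that are near in $L_\infty$ distance, with edge density $p$. Bangachev and Bresler showed that signed 4-cycles distinguish it from $\Gnp$ when $d=\tilde o(np)$ and that no test does when $d=\tilde\omega(\max(n^{3/2}p,n))$. They asked whether a statistical-computational gap lies in between.

We show that there is no gap and that the threshold is $d\asymp np\log^{3/2}(1/p)$. More precisely, whenever $1/n\le p\le 1/2$ and $\max(np,d)$ exceeds a fixed power of $\log n$,
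\[
\TV\big(\RGG,\Gnp\big)=\erf\Big(\frac{n^2p^2\log^3(1/p)}{12(1-p)^2d^2}\Big)+o(1).
\]
In the critical window, the log-likelihood ratio is asymptotically an affine function of the signed 4-cycle count, so this count attains the smallest possible testing error. The proof iterates a cavity recursion and bounds the resulting sums of signed subgraph weights one coordinate at a time.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Many models of networks explain edges through hidden attributes of the vertices. In a random geometric graph, the attributes are random points of a metric space and edges join nearby points. As the dimension of the space grows, the dependence between edges weakens, until the graph can no longer be told from one with independent edges. This paper locates that transition in the following model.

\begin{definition}[The $L_\infty$ Model on $\T^d$]
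Let $\T=\mathbb R/2\mathbb Z$, with circular distance $|x-y|_C\in[0,1]$. Sample $\bx^1,\dots,\bx^n$ independently and uniformly from $\T^d$. Join $i$ and $j$ if
\[
\max_{k\in[d]}|x^i_k-x^j_k|_C\le 1-\lambda,\qquad\text{where }\lambda\coloneqq1-p^{1/d}.
\]
Each edge has probability $p$. The law of the resulting graph is denoted by $\RGG$.
\end{definition}

An observer sees the graph $G$ without the latent vectors and must choose between
\begin{equation}\label{eq:test}
H_0:G\sim\bQ\coloneqq\Gnp\qquad\text{and}\qquad H_1:G\sim\bP\coloneqq\RGG.
\end{equation}
There are two questions to ask.
\begin{enumerate}
\item \textit{Statistical:} The least possible sum of Type I and Type II errors is $1-\TV(\bP,\bQ)$. How does it depend on $n,d,p$?
\item \textit{Computational:} Does a polynomial-time test achieve it?
\end{enumerate}

Most work on these questions concerns the sphere, beginning with \cite{DGLU11,BDER16}. There, signed triangles detect the geometry when $d\ll(np\log(1/p))^3$ \cite{BDER16,LMSY22}. A matching lower bound was proved for constant $p$ in \cite{BDER16}. After a series of improvements \cite{BBN20,LMSY22,DMS26a,HMS26}, Du, Mao, Sun, Wu and Xu \cite{DMS26b} proved it whenever $p\to0$ and the average degree is polynomial in $n$. For constant $p$, Mao and Wee \cite{MW26} found the limiting total variation in the critical window, following a result of R\'acz and Richey \cite{RR19} on Wishart matrices.

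On the torus, convergence to $\Gnp$ as $d\to\infty$ was first shown in \cite{FGKS23}. Bangachev and Bresler \cite[Theorems 1.3--1.5]{BB24} found that the $L_\infty$ model behaves differently from the sphere. For $n^{-1+\epsilon}\le p\le1/2$ and $d\ge n^{\Omega(1)}$, they proved the following.
\begin{itemize}
\item Signed triangles succeed only for $d=\tilde o((np)^{3/4})$, while signed 4-cycles succeed for $d=\tilde o(np)$.
\item Polynomials of degree $(\log n)^{5/4}/\log\log n$ fail for $d\ge(np)^{1+o(1)}$.
\item All tests fail for $d=\tilde\omega(\max(n^{3/2}p,n))$.
\end{itemize}
They left open whether an inefficient test succeeds in the intermediate range. Baguley, G\"obel, Pappik and Schiller \cite{BGPS25} later obtained testing bounds for $L_q$ distances with fixed $q<\infty$, and described the spectrum for $q=\infty$. As far as we know, the information-theoretic bound above has not been improved at any density.

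\subsection{Main Results for \texorpdfstring{$L_\infty$}{L-infinity} Geometry}

Throughout, $p$ and $d$ are arbitrary functions of $n$, limits are as $n\to\infty$, and logarithms are natural. Write $\erf(x)=\frac2{\sqrt\pi}\int_0^xe^{-t^2}dt$ and
\[
d_*\coloneqq\frac{np}{1-p}\log^{3/2}(1/p).
\]
Our first result answers the statistical question.

\begin{theorem}[Total Variation in the $L_\infty$ Model]\label{thm:tv}
There is an absolute constant $C_*$ with the following property. If $1/n\le p\le1/2$ and $\max(np,d)\ge(\log n)^{C_*}$, then
\[
\TV\big(\RGG,\Gnp\big)=\erf\Big(\frac{d_*^2}{12d^2}\Big)+o(1).
\]
In particular, the total variation tends to $0$ if and only if $d/d_*\to\infty$, and to $1$ if and only if $d/d_*\to0$.
\end{theorem}

This lowers the dimension needed for indistinguishability in \cite{BB24} by a factor of $\max(\sqrt n,1/p)$, up to logarithms. For $p=1/2$, the condition $d=\tilde\omega(n^{3/2})$ becomes $d=\omega(n)$. The theorem covers every $d$ once the average degree is at least $(\log n)^{C_*}$. For smaller degrees it still gives indistinguishability from a polylogarithmic dimension on, but it does not locate the threshold exactly.

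The formula comes from an expansion of the likelihood ratio $\Lambda(G)\coloneqq\bP[G]/\bQ[G]$. Let $\mathsf{SC}_{C_4}(G)=\sum_C\prod_{e\in C}(G_e-p)$ be the signed 4-cycle count, where $C$ ranges over the 4-cycles of $K_n$. Set
\[
\kappa\coloneqq p^{-4}\,\E_\bP\prod_{e\in C_4}(G_e-p),\qquad
Z\coloneqq\frac{\kappa}{(1-p)^4}\,\mathsf{SC}_{C_4}(G),\qquad s^2\coloneqq\Var_\bQ[Z].
\]

\begin{theorem}[The Likelihood Ratio in the Critical Window]\label{thm:lan}
In the setting of Theorem~\ref{thm:tv}, suppose that $d_*/d\to a\in[0,\infty)$. Then $s^2\to a^4/18$ and, under both hypotheses,
\[
\log\Lambda-\big(Z-s^2/2\big)\longrightarrow0\quad\text{in probability}.
\]
Moreover, $Z$ converges in law to $\mathcal N(0,a^4/18)$ under $H_0$ and to $\mathcal N(a^4/18,a^4/18)$ under $H_1$.
\end{theorem}

This answers the computational question as well.

\begin{corollary}[Optimality of Signed 4-Cycles]\label{cor:test}
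In the setting of Theorem~\ref{thm:tv}, suppose that $d\ge\log^2n$. The test that reports $H_1$ when $Z>s^2/2$ has Type I plus Type II error $1-\TV(\bP,\bQ)+o(1)$.
\end{corollary}

\subsection{Main Ideas and Comparison with Prior Work}

The lower bound in \cite{BB24} uses an inequality of Liu and R\'acz \cite{LR23}. It adds one vertex at a time and hands the observer the latent vectors of all earlier vertices. To reach $d_*$, one has to condition on the earlier \emph{graph} only, which requires control of the posterior of the latent vectors.

The framework that we use for this was developed for the sphere. Posterior analysis appears in \cite{LMSY22,MWX26,DMS26a}, and the closest work is \cite{DMS26b}. That paper truncates the $\chi^2$-divergence of a new neighborhood to typical degrees and expands it in the Fourier basis. It then removes a vertex by Bayes' rule (a \emph{cavity} step) and controls small denominators by the same $\chi^2$-divergence, which gives a self-bounding inequality. Section~\ref{sec:cavity} uses all of these ideas.

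In \cite{DMS26b}, the recursion is closed on spherical harmonics of bounded degree, with the help of hypercontractivity. Those tools are specific to the sphere, and our argument differs in three ways.
\begin{enumerate}
\item We index the recursion by subgraphs and run it for about $\log n/\log(np)$ steps. Since the depth may grow with $n$, we reach polylogarithmic degrees.
\item We bound the resulting sums of subgraph weights by a new estimate, Proposition~\ref{prop:twin}. It starts from the factorization over coordinates used in \cite{FGKS23,BB24}. Near the threshold it gains $d^{-2/3}$ per edge of a spanning forest, where \cite[Proposition 1.6]{BB24} gains $d^{-1/2}$ per vertex, and the gain survives summation over a large boundary. This surplus makes the recursion contract.
\item We subtract the contribution of 4-cycles at every step. The recursion then bounds only a remainder, so it also works inside the critical window.
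\end{enumerate}

\section{Preliminaries and Notation}\label{sec:prelim}

\paragraph{Graph Notation.} We identify a graph $F$ with its edge set, so $|F|$ counts edges. We write $V(F)$ for its vertices, $F[I]$ for the subgraph induced on $I$, and $\rho(F)$ for the number of edges in a spanning forest. For a vertex $u$, let $uT=\{uj:j\in T\}$ and $U+u=U\cup\{u\}$. The observed graph restricted to $U$ is $G_U$. Whenever a quantity is indexed by edges, the subscript $F$ denotes its product over $e\in F$.

\paragraph{Centered Edges.} We always assume that $1/n\le p\le1/2$ and that $n$ is large. Let $L=\log(1/p)$ and $r=p/(1-p)\le1$. Note that $d\lambda\le L\le\log n$. Define
\[
\xi(\bx,\by)=\frac{\one[\|\bx-\by\|_\infty\le1-\lambda]}{p}-1,\qquad \xi_{ij}=\xi(\bx^i,\bx^j),\qquad z_{ij}=\frac{G_{ij}-p}{1-p}.
\]
Thus $\xi_e$ is a function of the latent vectors and $z_e\in\{1,-r\}$ is a function of the graph. Under $\bP$ we have $z_e=r\xi_e$. Under $\bQ$, the $z_e$ are independent with mean $0$ and variance $r$. An expectation $\E$ without a subscript is over the latent vectors. In this notation,
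\[
\kappa=\E\,\xi_{C_4},\qquad Z=\kappa\sum_Cz_C,\qquad s^2=3\tbinom n4r^4\kappa^2=\E_\bP Z.
\]

\subsection{Signed Weights of Small Subgraphs}

In this subsection, $d\ge\log^2n$, so that $\lambda=o(1)$ and $d\lambda^3=o(1)$. Write $\omega_k=(x^w_k)_w$ for the $k$-th coordinates of all latent vectors. For a configuration $\omega=(\omega^w)_w$ of points on $\T$, let
\[
\eta_{uw}(\omega)=\frac{\one[|\omega^u-\omega^w|_C\le1-\lambda]}{1-\lambda}-1\in\Big\{-1,\frac\lambda{1-\lambda}\Big\},
\qquad\text{so that}\qquad 1+\xi_e=\prod_{k=1}^d\big(1+\eta_e(\omega_k)\big).
\]
Each point $\omega^w$ has an \emph{antipodal arc} $\{y:|y-\omega^w|_C>1-\lambda\}$ of probability $\lambda$. We call $u$ and $w$ \emph{close}, and write $u\approx w$, if $|\omega^u-\omega^w|_C\le2\lambda$. This has probability $2\lambda$. Points that are not close have disjoint antipodal arcs.

The next three claims are elementary, and most of their content is in \cite[Sections 3 and 4]{BB24}. We prove them in Appendix~\ref{app}.

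\begin{claim}\label{cl:one}
For uniform $\omega$ and a nonempty graph $F$, the following hold.
\begin{enumerate}
\item $\E|\eta_F|\le(2\lambda)^{\rho(F)}$. If $F$ is a forest, then $\E\eta_F=0$ and $\E\xi_F=0$.
\item If $F$ contains a triangle, then $\E|\eta_F|\le3(2\lambda)^{\rho(F)+1}$. Hence $\E|\eta_F|\le3(2\lambda)^{\max(3,\rho(F))}$ whenever $|F|\ge3$.
\item If $|F|\le2$ and $u\ne w$, then $\E\big[|\eta_F|\one[u\approx w]\big]=O(\lambda^{|F|+1})$, unless $F$ is a two-edge path with ends $u$ and $w$.
\end{enumerate}
\end{claim}

\begin{claim}\label{cl:small}
We have $\kappa=(\frac23+o(1))L^3/d^2$ and $s^2=(\frac1{18}+o(1))(d_*/d)^4$. For each fixed nonempty graph $H$, $\E\xi_H=O(\kappa)$. If $H$ is connected, has four vertices and is not a 4-cycle, then $\E\xi_H=O(\kappa\lambda+\kappa^2)$. Finally, $\Var_\bP[Z]=O(s^2+s^3)$.
\end{claim}

\begin{claim}\label{cl:gamma}
Let $\gamma(\by,\by')=\E_\bx[\xi(\bx,\by)\xi(\bx,\by')]$, and let $J$ be the number of coordinates in which $\by$ and $\by'$ are close. Then $|\gamma|\le1/r$ and $\log(1+|\gamma|)=O(\lambda(L+J))$. For independent uniform $\by,\by'$, we have $J\sim\mathrm{Bin}(d,2\lambda)$.
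\end{claim}

\subsection{Adding One Vertex}

\paragraph{The Main Regime.} Let $C_0$ be a large absolute constant, let $C_*=C_0+2$, and set
\[
\Delta=\max\big(np,(\log n)^{C_0}\big),\qquad\tau=\lceil120\log n/\log\Delta\rceil.
\]
From here to the end of Section~\ref{sec:lan}, we assume:
\begin{equation}\tag{\textbf A}\label{A}
\text{There is a constant $c>0$ such that } d\ge c\,\Delta L^{3/2}.
\end{equation}
Implicit constants may depend on $c$. We will use the following consequences:
\begin{equation}\label{eq:basic}
nr\le2\Delta\le2n,\quad\Delta\lambda=O(L^{-1/2})=O(1),\quad\kappa=O(\Delta^{-2}),\quad120\le\tau\le\log n,\quad r\tau^2=O(1).
\end{equation}
For the last one, note that either $p\le n^{-1/2}$ or $\tau\le240$.

The symbol $\pl$ stands for $(\log n)^{A}$, where $A\ge1$ is an absolute constant that may change between occurrences and \emph{does not depend on $C_0$}. We choose $C_0$ last. Thus every $\pl$ below is at most $\Delta^{1/1000}$.

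\paragraph{Conditional Likelihood Ratios.} Let $U\subseteq[n]$ and $u\notin U$. For a function $\Theta$ of the latent vectors, write $\langle\Theta\rangle_U=\E[\Theta\mid G_U]$. Let $\tP=\tP_{u,U}$ be the law of a graph on $U+u$ in which $G_U$ is geometric and the edges at $u$ are independent $\mathrm{Bernoulli}(p)$ variables, independent of $G_U$. Write $\tE$ for its expectation. Let $\ell=\ell_{u,U}$ be the density of the geometric law of $G_{U+u}$ with respect to $\tP$.

The factor $1+z_e\xi_e$ vanishes unless $G_e$ agrees with the edge determined by the latent vectors. When they agree, it equals $1/p$ if $G_e=1$ and $1/(1-p)$ if $G_e=0$. Expanding $\prod_{j\in U}(1+z_{uj}\xi_{uj})$ in Bayes' rule therefore gives
\begin{equation}\label{eq:bayes}
\ell\cdot\langle\Theta\rangle_{U+u}=\sum_{T\subseteq U}z_{uT}\,\langle\Theta\,\xi_{uT}\rangle_U .
\end{equation}
The case $\Theta=1$ is a formula for $\ell$.

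Let $\cA=\cA_{u,U}$ be the event that $u$ has at most $2\Delta$ neighbors in $U$. This degree is $\mathrm{Bin}(|U|,p)$ under both $\bP$ and $\tP$, so $\cA^c$ has probability at most $e^{-\Delta/3}$ under both. Finally, summing over the 4-cycles on $U+u$ that pass through $u$, define
\[
h=h_{u,U}=\kappa\sum_{C\ni u}z_C=\kappa\sum_{\{i,j\}\subseteq U}z_{ui}z_{uj}\theta^U_{ij},\qquad\text{where }\ \theta_{ij}^U=\sum_{k\in U\setminus\{i,j\}}z_{ik}z_{kj}.
\]
With $h_v=h_{v,[v-1]}$, we have $Z=\sum_vh_v$. The following routine estimates are also proved in Appendix~\ref{app}.

\begin{claim}\label{cl:h}
Uniformly in $u$ and $U$, the following hold.
\begin{enumerate}
\item The event $\cY_U=\{\max_{i\ne j}|\theta^U_{ij}|\le2\sqrt\Delta\log n\}$ has probability $1-n^{-\omega(1)}$ under $\bP$ and under $\bQ$.
\item Under $\tP$ and under $\bQ$, the second moment of $h$ is $O(1/n)$ and the fourth is at most $\Delta^{-1/2}/n$.
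\item $\sum_v\E_\bQ[h_v^2\mid G_{[v-1]}]-s^2\to0$ in $\bQ$-probability.
\end{enumerate}
\end{claim}

The main step towards our theorems is that $\ell$ is very close to $1+h$.

\begin{proposition}\label{prop:row}
Under Assumption \eqref{A}, for all $u$ and $U$,
\[
\tE\big[(\ell-1-h)^2\one_\cA\big]\le\Delta^{-1/70}/n.
\]
\end{proposition}

We prove it in Section~\ref{sec:cavity}, using the subgraph estimates of Section~\ref{sec:weights}.

\section{Signed Weights of Subgraphs with a Boundary}\label{sec:weights}

Let $I\subseteq[n]$ and let $H$ be a graph on $[n]$, each edge of which meets $I$. Its \emph{boundary} is $\partial H=V(H)\setminus I$. Note that $|\partial H|\le|H|$. Averaging over the latent vectors in $I$ gives a function of the latent vectors in $\partial H$,
\[
\Psi_{I,H}=\E\big[\xi_H\mid\bx^j,\ j\notin I\big].
\]
For $u\notin I$, define
\[
\Sigma_{I,u}=\sum_H(2r)^{|H|}\Psi_{I,H}^2,
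\]
where the sum is over all such $H$ for which $H[I]$ is a connected graph on $I$, $u\in\partial H$, and $|H|\le2\log^4n$. The goal of this section is the following.

\begin{proposition}\label{prop:sums}
Let $1\le t\le\tau$.
\begin{enumerate}
\item If $|I|=t$ and $u\notin I$, then $\big(\E\,\Sigma_{I,u}^\tau\big)^{1/\tau}\le n^{-t}\,\pl^t\,\Delta^{-(t-1)/3}$.
\item For each vertex $v$, we have $\sum_Hr^{|H|}(\E\xi_H)^2\le n^{-1}\pl^t\Delta^{-t/15}$. Here $H$ ranges over the nonempty connected subgraphs of $K_n$ that have $t$ vertices, contain $v$ and are not 4-cycles.
\end{enumerate}
\end{proposition}

Squaring $\Psi_{I,H}$ creates two copies of each vertex of $I$, with the same neighbors in the boundary. Summing over the boundary then leads to the following setting.

Let $F$ be a nonempty graph on a set $V$ of at most $3\log^2n$ vertices, which carry independent uniform latent vectors. Fix $m\le\tau^2$ disjoint pairs $\{i,i'\}$ in $V$, called \emph{twins}, and an integer $0\le N\le n$. Define
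\[
K=\E_\by\prod_{\{i,i'\}}\big(1+2r\,\xi(\bx^i,\by)\xi(\bx^{i'},\by)\big)-1,\qquad
\Phi(x)=\sum_{0\le b\le\log^6n}\binom Nbx^b.
\]
Give an edge of $F$ weight $1/2$ if it lies on a two-edge path of $F$ whose ends are twins, and weight $2/3$ otherwise. Write $\wt(\cdot)$ for the total weight of a set of edges.

\begin{proposition}\label{prop:twin}
For every forest $\cT\subseteq F$,
\[
\big|\E[\xi_F\,\Phi(K)]\big|\le\pl^{|F|+m}\,\Delta^{-\wt(\cT)}.
\]
In particular, taking $m=N=0$ gives $|\E\xi_F|\le\pl^{|F|}\Delta^{-2\rho(F)/3}$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:sums} Assuming Proposition~\ref{prop:twin}}

We begin with a count. Summing over the graphs $H_0$ with at least $t$ edges on a fixed set of at most $t+1$ vertices,
\begin{equation}\label{eq:count}
\sum_{H_0}(r\,\pl)^{|H_0|}\le\sum_{j=t}^{t^2}(t^2r\,\pl)^j\le r^t\,\pl^t.
\end{equation}
Indeed, if $p\le n^{-1/2}$, the terms decay geometrically. Otherwise $t\le240$, and we use $r\le1$.

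\paragraph{Item 1.} Fix $H_0=H[I+u]$, which is a connected graph on $t+1$ vertices, and let $\Sigma(H_0)$ be the corresponding part of $\Sigma_{I,u}$. Each $H$ in this part is $H_0\cup A$, where $A$ is a set of edges between $I$ and $\mathcal O=[n]\setminus(I+u)$. All terms are nonnegative and $2\tau\log^4n\le\log^6n$. Hence
\begin{equation}\label{eq:replica}
\E\,\Sigma(H_0)^\tau\le(2r)^{\tau|H_0|}\sum_{A_1,\dots,A_\tau}(2r)^{|A_1|+\dots+|A_\tau|}\,\E\prod_{j=1}^\tau\Psi_{I,H_0\cup A_j}^2,
\end{equation}
where we sum over \emph{all} tuples that together touch at most $\log^6n$ vertices of $\mathcal O$.

Write the $j$-th square as an expectation over two independent copies of the latent vectors in $I$, and declare the two copies of each vertex to be twins. Let $F$ consist of the resulting $2\tau$ copies of $H_0$, glued at $u$. It has $2\tau t+1$ vertices and $m=\tau t$ pairs of twins.

A tuple $(A_1,\dots,A_\tau)$ is the same as a choice of $b$ vertices of $\mathcal O$ and, for each of them, a nonempty set of pairs of twins to which it is joined. Condition on the latent vectors of $F$. The $b$ chosen vertices are then independent, and summing over the nonempty sets gives a factor $K$ for each. So the sum in \eqref{eq:replica} equals $\E[\xi_F\Phi(K)]$ with $N=|\mathcal O|$.

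Twins lie in different copies, so $u$ is their only possible common neighbor. Thus every edge of weight $1/2$ contains $u$. Let $\cT$ consist, in each copy, of a spanning tree of $H_0[I]$ and one edge to $u$. Then $\wt(\cT)\ge2\tau\big(\frac23(t-1)+\frac12\big)$. Since $|F|+m\le3\tau|H_0|$, Proposition~\ref{prop:twin} gives
\[
\big(\E\,\Sigma(H_0)^\tau\big)^{1/\tau}\le(r\,\pl)^{|H_0|}\Delta^{-\frac43(t-1)-1}.
\]
Sum over $H_0$ using Minkowski's inequality and \eqref{eq:count}. The claim follows from $r\le2\Delta/n$.

\paragraph{Item 2.} Trees contribute zero, so we may assume that $|H|\ge t\ge3$. By Claim~\ref{cl:small}, the sum is $O(n^2r^3\Delta^{-4})$ for $t=3$ and $O(n^3r^4\Delta^{-6})$ for $t=4$. Both are $O(1/(n\Delta))$. For $t\ge5$, Proposition~\ref{prop:twin} and \eqref{eq:count} bound the sum by
\[
n^{t-1}r^t\pl^t\Delta^{-\frac43(t-1)}\le n^{-1}\pl^t\Delta^{-(t-4)/3},
\]
and $(t-4)/3\ge t/15$. \hfill\qed

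\subsection{Proof of Proposition~\ref{prop:twin}}

We assign each edge of $F$ to one coordinate. Choosing a coordinate costs a factor $d$. A coordinate with at least three edges pays for this through the size of $\eta$ alone. A coordinate with one or two edges needs cancellation, and we obtain it by showing that $\Phi(K)$ depends weakly on that coordinate.

\paragraph{Step 1: Assigning Edges to Coordinates.} Telescoping gives $\xi_e=\sum_k\eta_e(\omega_k)\prod_{k'<k}(1+\eta_e(\omega_{k'}))$. Therefore
\begin{equation}\label{eq:assign}
\xi_F=\sum_{f:F\to[d]}\ \prod_{k=1}^d\eta_{F_k}(\omega_k)\pi_k(\omega_k),\qquad F_k=f^{-1}(k),\quad\pi_k=\prod_{e:f(e)>k}(1+\eta_e).
\end{equation}
Fix $f$ until Step 7. Call $k$ \emph{marked} if $F_k\ne\emptyset$. Let $M$ be the set of marked coordinates and let $M_0=\{k\in M:|F_k|\le2\}$. Note that $|M|\le|F|\le\pl$.

Since $|F|\lambda=o(1)$, we have $0\le\pi_k\le2$. Telescoping again gives $|\pi_k-1|\le2\sum_{e\in F\setminus F_k}|\eta_e|$. A graph with one or two edges is a forest, so Claim~\ref{cl:one} yields
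\begin{equation}\label{eq:pi}
|\E[\eta_{F_k}\pi_k]|=|\E[\eta_{F_k}(\pi_k-1)]|\le\pl\,\lambda^{|F_k|+1}\quad(k\in M_0),\qquad\quad|\E\pi_k-1|\le\pl\,\lambda^2\quad(k\in[d]).
\end{equation}
For the second bound, write $\pi_k-1$ as a sum of terms $\eta_e\pi'$, where $\pi'$ is a product not involving $e$, and treat each term as in the first bound.

\paragraph{Step 2: The Function $K$ in One Coordinate.} Define coefficients $c_S$ by the polynomial identity
\[
\prod_{\{i,i'\}}(1+2r\alpha_i\alpha_{i'})-1=\sum_{S\subseteq V}c_S\prod_{w\in S}(1+\alpha_w).
\]
Setting $\alpha=0$ shows that $\sum_Sc_S=0$. Also $\sum_S|c_S|\le(1+8r)^m-1=O(rm)$, because $rm=O(1)$. Let $y$ be an additional uniform point of $\T$, and put $\mu_S(\omega)=\E_y\prod_{w\in S}(1+\eta_{wy})$. Then
\[
K=\sum_Sc_S\prod_{k=1}^d\mu_S(\omega_k).
\]
Call $\omega$ \emph{generic} if no two vertices of $V$ are close. This fails with probability $O(|V|^2\lambda)=o(1)$. The quantity $(1-\lambda)^{|S|}\mu_S$ is the probability of avoiding $|S|$ antipodal arcs. So for generic $\omega$, $\mu_S$ equals $\mu_S^0\coloneqq(1-|S|\lambda)/(1-\lambda)^{|S|}$, and for all $\omega$,
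\begin{equation}\label{eq:mu}
|\mu_S^0-1|\le\pl\,\lambda^2,\qquad|\mu_S(\omega)-\mu_S^0|\le\pl\,\lambda.
\end{equation}
The one-dimensional analogue of $nK$ is
\[
\beta(\omega)\coloneqq n\sum_Sc_S\mu_S(\omega)=n\Big(\E_y\prod_{\{i,i'\}}(1+2r\eta_{iy}\eta_{i'y})-1\Big).
\]
Denote its value on generic configurations by $\beta^0$. Let $\nu(\omega)\sim\mathrm{Bin}(m,2\lambda)$ be the number of close pairs of twins. We have $|\beta|\le2nre^{2rm}\sum_{\{i,i'\}}\E_y|\eta_{iy}\eta_{i'y}|$, and each summand is at most $\lambda\one[i\approx i']+O(\lambda^2)$. Since stars are forests, $\beta$ has mean zero. Thus
\begin{equation}\label{eq:beta}
\E\beta=0,\qquad|\beta|=O\big(\Delta\lambda(\nu+m\lambda)\big),\qquad|\beta^0|=O(m\lambda).
\end{equation}
In words, a coordinate has a sizable effect on $nK$ only if two \emph{twins} are close in it.

We also record a way to remove exponential factors. If $\psi\ge0$ depends on at most $j$ points of $\omega$ and $C_1>0$ is a constant, then
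\begin{equation}\label{eq:tilt}
\E[\psi e^{C_1\nu}]\le e^{C_1j}(1+2\lambda e^{C_1})^m\,\E\psi\le2e^{C_1j}\,\E\psi.
\end{equation}
Indeed, at most $j$ pairs of twins meet these points, and the other pairs are independent of $\psi$.

\paragraph{Step 3: Discarding Many Non-Generic Coordinates.} Let $\mathcal J$ be the event that at most $\log^{10}n$ unmarked coordinates are non-generic. By \eqref{eq:pi},
\[
\prod_{k\notin M}\E\big[\pi_ke^{\one[\omega_k\text{ is not generic}]}\big]\le\big(1+\pl\lambda^2+O(|V|^2\lambda)\big)^d\le\exp(O(\log^5n)).
\]
We always have $|K|\le(3n)^m$, and hence $|\Phi(K)|\le\exp(O(\log^9n))$. For marked $k$, $\E[|\eta_{F_k}|\pi_k]\le4\lambda$. By Markov's inequality, the contribution of $\mathcal J^c$ to the term of $\E[\xi_F\Phi(K)]$ indexed by $f$ is at most
\begin{equation}\label{eq:largeJ}
(4\lambda)^{|M|}\exp(-\tfrac12\log^{10}n)\le(4\lambda)^{|M|}\Delta^{-\wt(\cT)}
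\end{equation}
in absolute value. Here we used $\Delta^{\wt(\cT)}\le n^{|V|}$.

\paragraph{Step 4: Dependence on the Marked Coordinates.} We now work on $\mathcal J$, which depends only on the unmarked coordinates. For $\zeta\in\mathbb C^d$, define
\[
K(\zeta)=\sum_Sc_S\prod_{k=1}^d\Big(\mu_S^0+\zeta_k\big(\mu_S(\omega_k)-\mu_S^0\big)\Big).
\]
Then $K(1,\dots,1)=K$. If $\zeta_k=0$, then $K(\zeta)$ does not depend on $\omega_k$. If $\omega_k$ is generic, then $K(\zeta)$ does not depend on $\zeta_k$.

We keep $\zeta_k=1$ for $k\notin M_0$. For $k\in M_0$, we allow $|\zeta_k|\le\Delta^{1/3}$ if $\nu(\omega_k)=0$ and $|\zeta_k|\le1$ otherwise. By \eqref{eq:mu}, in each product the distances of the $d$ factors from $1$ add up to at most $\pl(d\lambda^2+\Delta^{1/3}\lambda)\le\pl\Delta^{-2/3}$. Linearizing the products and using $\sum_Sc_S=0$,
\[
nK(\zeta)=\sum_{k=1}^d\Big(\beta^0+\zeta_k\big(\beta(\omega_k)-\beta^0\big)\Big)+O\big(nrm\cdot\pl\Delta^{-4/3}\big).
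\]
The error term is $o(1)$. By \eqref{eq:beta}, a marked coordinate contributes $O(\Delta^{1/3}m\lambda)$ to the sum if $\nu(\omega_k)=0$ or $\zeta_k=0$. Otherwise it contributes $O(\nu(\omega_k))$. Since $|\Phi(x)|\le e^{n|x|}$, there is a constant $C_1$ such that
\begin{equation}\label{eq:sup}
|\Phi(K(\zeta))|\le2\exp\Big(\Big|\sum_{k\notin M}\beta(\omega_k)\Big|\Big)\prod_{k\in M:\,\zeta_k\ne0}e^{C_1\nu(\omega_k)}.
\end{equation}

For $B\subseteq M_0$, obtain $\nabla_B$ from $\Phi(K(\zeta))$ as follows. Set $\zeta_k=0$ for $k\in M_0\setminus B$, and for each $k\in B$ take the difference between the values at $\zeta_k=1$ and $\zeta_k=0$. Then $\Phi(K)=\sum_{B\subseteq M_0}\nabla_B$, and $\nabla_B$ does not depend on $\omega_k$ for $k\in M_0\setminus B$.

By the Schwarz lemma, a polynomial $g$ satisfies $|g(1)-g(0)|\le\frac2R\max_{|\zeta|\le R}|g(\zeta)|$ for all $R\ge1$. Applying this to \eqref{eq:sup} in each variable of $B$,
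\begin{equation}\label{eq:diff}
|\nabla_B|\le2\exp\Big(\Big|\sum_{k\notin M}\beta(\omega_k)\Big|\Big)\prod_{k\in M\setminus M_0}e^{C_1\nu(\omega_k)}\prod_{k\in B}2\varphi(\omega_k)e^{C_1\nu(\omega_k)},
\end{equation}
where
\[
\varphi(\omega)=\begin{cases}0&\text{if $\omega$ is generic},\\ \Delta^{-1/3}&\text{if $\omega$ is not generic and }\nu(\omega)=0,\\1&\text{if }\nu(\omega)\ge1.\end{cases}
\]
In the term containing $\nabla_B$, first integrate out the coordinates in $M_0\setminus B$ exactly. Then take absolute values, apply \eqref{eq:diff} and sum over $B$. The contribution of $\mathcal J$ to the term indexed by $f$ is thus at most
\begin{equation}\label{eq:factor}
2\,\E\Big[\exp\Big(\Big|\sum_{k\notin M}\beta(\omega_k)\Big|\Big)\prod_{k\notin M}\pi_k(\omega_k)\Big]\cdot\prod_{k\in M}a_k,
\end{equation}
where
\[
a_k=\begin{cases}\E\big[|\eta_{F_k}|\pi_ke^{C_1\nu}\big]&\text{if }|F_k|\ge3,\\[3pt]
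|\E[\eta_{F_k}\pi_k]|+2\,\E\big[|\eta_{F_k}|\pi_k\varphi e^{C_1\nu}\big]&\text{if }|F_k|\le2.\end{cases}
\]

\paragraph{Step 5: The Unmarked Coordinates.} For either sign, write
\[
\E[\pi_ke^{\pm\beta}]=\E\pi_k+\E[e^{\pm\beta}-1]+\E[(\pi_k-1)(e^{\pm\beta}-1)].
\]
The first term is at most $1+\pl\lambda^2$ by \eqref{eq:pi}. By \eqref{eq:beta} and $\nu\sim\mathrm{Bin}(m,2\lambda)$, the second is at most $\E[\beta^2e^{|\beta|}]=O(m\Delta^2\lambda^3)$. The third is
\[
O\Big(\sum_{e\in F}\E\big[|\eta_e|(\nu+m\lambda)e^{O(\nu)}\big]\Big)\le\pl\lambda^2,
\]
by writing $\nu=\sum\one[i\approx i']$ and using \eqref{eq:tilt} and Claim~\ref{cl:one}. Now $\pl\,d\lambda^2=o(1)$, and $d\Delta^2\lambda^3\le L(\Delta\lambda)^2=O(1)$ by \eqref{eq:basic}. Since $e^{|x|}\le e^x+e^{-x}$, the expectation in \eqref{eq:factor} is at most $e^{O(m+1)}$.

\paragraph{Step 6: The Marked Coordinates.} We show that for every $k\in M$,
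\begin{equation}\label{eq:ak}
d\,a_k\le\pl^{|F_k|}\Delta^{-\wt(\cT\cap F_k)}.
\end{equation}
Each case uses \eqref{eq:tilt}, Claim~\ref{cl:one}, $d\lambda\le\log n$ and $\lambda=O(1/\Delta)$. The last three also use \eqref{eq:pi}.

\smallskip\noindent\textbf{Case 1)} $|F_k|\ge3$. Then $da_k\le\pl^{|F_k|}\Delta^{-\max(2,\rho(F_k)-1)}$. This is enough, as
\[
\max(2,\rho(F_k)-1)\ge\tfrac23\rho(F_k)\ge\tfrac23|\cT\cap F_k|.
\]

\noindent\textbf{Case 2)} $|F_k|=1$. Using $\varphi\le\sum_{u\ne w}\one[u\approx w]$, we get $a_k\le\pl\lambda^2$. So $da_k\le\pl\Delta^{-1}$.

\smallskip\noindent\textbf{Case 3)} $|F_k|=2$ and $F_k$ is not a path whose ends are twins. Using $\varphi\le\Delta^{-1/3}+\sum_{\{i,i'\}}\one[i\approx i']$, we get $a_k\le\pl(\Delta^{-1/3}\lambda^2+\lambda^3)$. So $da_k\le\pl\Delta^{-4/3}$.

\smallskip\noindent\textbf{Case 4)} $F_k$ is a two-edge path whose ends are twins. Using $\varphi\le1$, we get $da_k\le\pl\Delta^{-1}$. In this case both edges have weight $1/2$.

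\paragraph{Step 7: Summing over Assignments.} The sets $F_k$ partition $F$. By \eqref{eq:largeJ}, \eqref{eq:factor}, Step 5 and \eqref{eq:ak}, the term indexed by $f$ is at most $d^{-|M|}\pl^{|F|+m}\Delta^{-\wt(\cT)}$ in absolute value. There are at most $|F|^{|F|}\le\pl^{|F|}$ partitions of $F$, and a partition into $j$ classes arises from at most $d^j$ maps $f$. Summing in \eqref{eq:assign} completes the proof. \hfill\qed

\section{The Cavity Expansion in the \texorpdfstring{$L_\infty$}{L-infinity} Model}\label{sec:cavity}

In this section, we prove Proposition~\ref{prop:row}. Define the finite quantities
\[
D=\max_{u,U}\tE\big[(\ell-1-h)^2\one_\cA\big],\qquad\chi=\max_{u,U}\tE\big[(\ell-1)^2\one_\cA\big].
\]
By Claim~\ref{cl:h}, $\chi\le2D+O(1/n)$. We will prove the self-bounding inequality
\begin{equation}\label{eq:self}
D\le\pl\,\Delta^{-1/60}\,(\chi+1/n).
\end{equation}
Together, these give $D\le\pl\Delta^{-1/60}/n\le\Delta^{-1/70}/n$, as desired. Fix $v\in W\subseteq[n]$ such that the pair $(v,W\setminus\{v\})$ attains the maximum $D$.

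\subsection{Exploring Subgraphs}

\paragraph{States.} We recursively define pairs $(I,H)$, called \emph{states}. The set $I\subseteq W$ holds the vertices removed so far, and $|I|$ is the \emph{level} of the state. The states of level $1$ are $(\{v\},vT)$ for $T\subseteq W\setminus\{v\}$ with $1\le|T|\le\log^4n$. A state is
\begin{itemize}
\item \emph{closed} if $\partial H=\emptyset$;
\item \emph{stopped} if it is not closed, and $|I|=\tau$ or $|H|>\log^2n$;
\item \emph{active} otherwise.
\end{itemize}
Only active states have children. For an active state, let $u=\min\partial H$ and $U=W\setminus(I+u)$. Its children are the states
\[
(I+u,\,H\cup uT)\qquad\text{for }T\subseteq U\text{ with }|T\setminus\partial H|\le\log^4n.
\]
By induction, in every state each edge of $H$ meets $I$, the graph $H[I]$ is connected on $I$, and $|H|\le2\log^4n$. The order in which $I$ was built can be recovered from $H$: start from $v$ and repeatedly add the smallest new neighbor of the current set. Hence a state has at most one parent.

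\paragraph{The Contribution of 4-Cycles.} For a state $(I,H)$, define
\[
h_{I,H}=\kappa\sum_Cz_{C\setminus H},
\]
where $C$ ranges over the 4-cycles on $W$ whose set of edges meeting $I$ is exactly $H$. This is a function of $G_{W\setminus I}$. Sorting cycles by their edges at $v$, and at $u$ for an active state, gives
\begin{equation}\label{eq:hrec}
h_{v,W\setminus\{v\}}=\sum_{\text{level }1}z_{vT}\,h_{\{v\},vT},\qquad h_{I,H}=\sum_{\text{children}}z_{uT}\,h_{I+u,H\cup uT}.
\end{equation}
For a closed state, $h_{I,H}$ is $\kappa$ if $H$ is a 4-cycle and $0$ otherwise. For a stopped state, $h_{I,H}=0$. For an active state, $h_{I,H}=0$ except in three cases:
\begin{enumerate}
\item $|I|=1$ and $H=\{vi,vj\}$. Then $h_{I,H}=\kappa\theta_{ij}^{W\setminus I}$.
\item $|I|=2$ and $H$ is a three-edge path. Then $|h_{I,H}|\le\kappa$.
\item $|I|=3$ and $H$ is a 4-cycle. Then $h_{I,H}=\kappa$.
\end{enumerate}
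Let $\bar h_{I,H}$ be the maximum of $|h_{I,H}|$ on the event $\cY_{W\setminus I}$ of Claim~\ref{cl:h}. Then
\begin{equation}\label{eq:hbar}
\sum_{\text{active}}r^{|H|}\bar h_{I,H}^2=O\big(\kappa^2(n^2r^2\Delta\log^2n+n^3r^3+n^3r^4)\big)\le\pl\,\Delta^{-1}.
\end{equation}

\paragraph{Errors.} We regard $h_{I,H}$ as an approximation of the posterior mean of $\xi_H$, and set
\[
\Err(I,H)=\E_\bP\Big[\big(\langle\xi_H\rangle_{W\setminus I}-h_{I,H}\big)^2\Big],\qquad\cE_t=\sum_{\text{level }t}r^{|H|}\Err(I,H).
\]
Note that $\cE_{\tau+1}=0$.

\subsection{Removing One Vertex}

We first show that the sets $T$ omitted from the exploration are negligible. The restriction to $\cA$ is needed for this.

\begin{claim}\label{cl:tail}
Let $(I,H)$ be an active state with $u,U$ as above, or let $I=H=\emptyset$, $u=v$ and $U=W\setminus\{v\}$. Put
\[
R=\sum_{T\subseteq U:\,|T\setminus\partial H|>\log^4n}z_{uT}\langle\xi_{H\cup uT}\rangle_U.
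\]
Then $\tE[R^2\one_\cA]\le\exp(-\frac12\log^4n)$.
\end{claim}

\begin{proof}
Fix the edges at $u$ so that $\cA$ holds. Under $\tP$, this does not affect the law of $G_U$. Let $B=\partial H\setminus\{u\}$ and
\[
g=\Psi_{I,H}\prod_{j\in B}(1+z_{uj}\xi_{uj}).
\]
This is a function of $\bx^u$ and $(\bx^j)_{j\in B}$, and $|g|\le n^{2|H|}$. We have $R=\langle\Theta\rangle_U$ for
\[
\Theta=\E_{\bx^u}\Big[g\sum_{T\subseteq U\setminus B:\,|T|>\log^4n}z_{uT}\xi_{uT}\Big].
\]
By Jensen's inequality, it suffices to bound $\E\Theta^2$. Take two independent copies $\by,\by'$ of $\bx^u$ and integrate out the latent vectors in $U\setminus B$. Cross terms between different sets $T$ vanish, since $\E_\bx\xi(\bx,\by)=0$. With $\gamma=\gamma(\by,\by')$, we get
\[
\E\Theta^2\le n^{4|H|}\,\E\sum_{|T|>\log^4n}z_{uT}^2|\gamma|^{|T|}\le n^{4|H|}\,2^{-\log^4n}\,\E\prod_{j\in U}\big(1+2z_{uj}^2|\gamma|\big).
\]
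At most $2\Delta$ of the numbers $z_{uj}$ equal $1$ and the rest equal $-r$. By Claim~\ref{cl:gamma}, $r|\gamma|\le\min(1,|\gamma|)\le2\log(1+|\gamma|)$. So the product is at most
\[
(1+2|\gamma|)^{2\Delta}e^{2nr^2|\gamma|}\le(1+|\gamma|)^{12\Delta}\le\exp\big(O(L^{-1/2})(L+J)\big).
\]
As $J$ is binomial with mean at most $2L$, the expectation of the last expression is $\exp(O(\sqrt L))\le n$. The claim follows since $|H|\le\log^2n$ and $\log2>1/2$.
\end{proof}

Apply \eqref{eq:bayes} at $v$ with $\Theta=1$, subtract $1$, and subtract the first identity in \eqref{eq:hrec}. Given $G_{W\setminus\{v\}}$, the products $z_{vT}$ are orthogonal under $\tP$, with second moments $r^{|T|}$. Together with Claim~\ref{cl:tail}, this gives
\begin{equation}\label{eq:start}
D\le2\cE_1+2\exp(-\tfrac12\log^4n).
\end{equation}

At later levels, we have to divide by $\ell$. Let
\[
\delta=\Delta^{-1/30},\qquad\varepsilon=4\delta\chi+n^{-2},\qquad\cG_{I,u}=\cA_{u,U}\cap\{\ell_{u,U}\ge\delta\}\cap\cY_{U+u}.
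\]
The event $\cG_{I,u}$ is determined by $G_{U+u}$, and it depends on the state only through $I$ and $u$. By Markov's inequality, $\bP[\cA,\ell<\delta]\le\delta\,\tP[\cA,\ell<\delta]\le4\delta\chi$. Hence
\begin{equation}\label{eq:bad}
\bP[\cG_{I,u}^c]\le\varepsilon.
\end{equation}

\begin{claim}\label{cl:step}
For every active state, with $\cG=\cG_{I,u}$,
\begin{align*}
\Err(I,H)\le{}&\frac4\delta\sum_{\textup{children}}r^{|T|}\,\Err(I+u,H\cup uT)+\frac4\delta\exp(-\tfrac12\log^4n)\\
&+2\,\E\big[\Psi_{I,H}^2\one_{\cG^c}\big]+\frac2\delta\,\bar h_{I,H}^2\,\chi+2\,\E\big[h_{I,H}^2\one_{\cG^c}\big].
\end{align*}
\end{claim}

\begin{proof}
Recall that $W\setminus I=U+u$. The graph $G_{U+u}$ does not depend on the latent vectors in $I$, so $\langle\xi_H\rangle_{U+u}=\langle\Psi_{I,H}\rangle_{U+u}$. By Jensen's inequality, the contribution of $\cG^c$ to $\Err(I,H)$ is at most $2\E[(\Psi_{I,H}^2+h_{I,H}^2)\one_{\cG^c}]$.

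On $\cG$, let $Y=\ell\cdot\langle\xi_H\rangle_{U+u}$ and write
\[
\langle\xi_H\rangle_{U+u}-h_{I,H}=\frac{(Y-h_{I,H})-h_{I,H}(\ell-1)}{\ell}.
\]
After squaring, changing measure from $\bP$ to $\tP$ cancels one power of $\ell$. So the contribution of $\cG$ is at most
\[
\frac2\delta\,\tE\big[(Y-h_{I,H})^2\one_\cA\big]+\frac2\delta\,\bar h_{I,H}^2\,\chi.
\]
The edges of $uT$ do not meet $I$, so $\xi_H\xi_{uT}=\xi_{H\cup uT}$. By \eqref{eq:bayes} and \eqref{eq:hrec},
\[
Y-h_{I,H}=\sum_{\text{children}}z_{uT}\Big(\langle\xi_{H\cup uT}\rangle_U-h_{I+u,H\cup uT}\Big)+R.
\]
Orthogonality of the products $z_{uT}$ and Claim~\ref{cl:tail} finish the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:row}}

Multiply Claim~\ref{cl:step} by $r^{|H|}$, sum over the active states of level $t$, and add the closed and stopped states. Since parents are unique, we obtain $\cE_t\le\frac4\delta\cE_{t+1}+X_t$, where $X_t$ collects all the other terms. Therefore
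\[
\cE_1\le\sum_{t=1}^\tau\big(4\Delta^{1/30}\big)^{t-1}X_t.
\]
We bound the five kinds of terms in this sum. Note that there are at most $n^t$ pairs $(I,u)$ with $v\in I$ and $|I|=t$. So part 1 of Proposition~\ref{prop:sums} gives
\begin{equation}\label{eq:sigma}
\big(4\Delta^{1/30}\big)^{t-1}\sum_{I,u}\big(\E\,\Sigma_{I,u}^\tau\big)^{1/\tau}\le\pl^t\Delta^{-3(t-1)/10}\le\pl\,\Delta^{-(t-1)/4}.
\end{equation}

\paragraph{1) Closed States.} Here $\xi_H$ is independent of $G_{W\setminus I}$. So $\Err(I,H)$ is $0$ if $H$ is a 4-cycle and $(\E\xi_H)^2$ otherwise. By part 2 of Proposition~\ref{prop:sums}, the total is at most
\[
n^{-1}\sum_{t\ge1}\big(\pl\,\Delta^{-1/30}\big)^t\le\pl\,\Delta^{-1/30}/n.
\]

\paragraph{2) Stopped States.} Here $\Err(I,H)\le\E\Psi_{I,H}^2$ by Jensen's inequality. If $t<\tau$, then $r^{|H|}\le2^{-\log^2n}(2r)^{|H|}$. By \eqref{eq:sigma} and $\Delta^\tau\ge n^{120}$, the total is at most
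\[
\pl\,2^{-\log^2n}+\pl\,\Delta^{-(\tau-1)/4}\le n^{-10}.
\]

\paragraph{3) Omitted Sets $T$.} There are $\exp(O(\log^3n))$ active states, and $(4/\delta)^\tau=n^{O(1)}$. So the terms $\frac4\delta\exp(-\frac12\log^4n)$ contribute $n^{-\omega(1)}$.

\paragraph{4) Terms Containing $\Psi_{I,H}$.} Group the active states by $(I,u)$. By H\"older's inequality and \eqref{eq:bad}, each group contributes to $X_t$ at most
\[
2\,\E\big[\Sigma_{I,u}\one_{\cG_{I,u}^c}\big]\le2\big(\E\,\Sigma_{I,u}^\tau\big)^{1/\tau}\varepsilon^{1-1/\tau}.
\]
We have $\varepsilon^{-1/\tau}\le n^{2/\tau}\le\Delta^{1/60}$. By \eqref{eq:sigma}, the total is at most
\[
\pl\,\Delta^{1/60}\varepsilon\le\pl\,\Delta^{-1/60}(\chi+1/n).
\]

\paragraph{5) Terms Containing $h_{I,H}$.} These occur for $O(n^3)$ states, all of level at most $3$. Since $|h_{I,H}|\le n$ always, Claim~\ref{cl:h} gives $\E[h_{I,H}^2\one_{\cG^c}]\le\bar h_{I,H}^2\varepsilon+n^{-\omega(1)}$. By \eqref{eq:hbar}, the total is at most
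\[
\pl\,\delta^{-2}\Delta^{-1}(\chi/\delta+\varepsilon)+n^{-\omega(1)}\le\pl\,\Delta^{-9/10}(\chi+1/n).
\]

Adding the five bounds and using \eqref{eq:start} proves \eqref{eq:self}. \hfill\qed

\section{Statistical Detection in the \texorpdfstring{$L_\infty$}{L-infinity} Model}

\subsection{Proof of Theorem~\ref{thm:lan}}\label{sec:lan}

First, Assumption \eqref{A} holds. If $\Delta=np$, this is because $d_*/d$ is bounded. Otherwise $np<(\log n)^{C_0}$, so $d\ge(\log n)^{C_0+2}\ge\Delta L^{3/2}$. By Claim~\ref{cl:small}, $s^2\to a^4/18$ and $Z$ is tight under both $\bP$ and $\bQ$.

Write $\ell_v=\ell_{v,[v-1]}$, $\cA_v=\cA_{v,[v-1]}$ and $e_v=\ell_v-1-h_v$. Then $\Lambda=\prod_v\ell_v$ holds $\bP$-almost surely. All estimates below are uniform in $v$.

\paragraph{Step 1: Every Factor Is Close to One.} Let $\alpha=\Delta^{-1/200}$ and $\cB_v=\cA_v\cap\{|e_v|\le\alpha,\ |h_v|\le\alpha\}$. We claim that
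\begin{equation}\label{eq:B}
\tE\big[(\ell_v+|e_v|)\one_{\cB_v^c}\big]=o(1/n).
\end{equation}
On $\cA_v\setminus\cB_v$, both $\ell_v$ and $|e_v|$ are at most $1+|h_v|+|e_v|\le3(e_v^2/\alpha^2+h_v^4/\alpha^4)$. So Proposition~\ref{prop:row} and Claim~\ref{cl:h} handle this event. On $\cA_v^c$, use $|e_v|\le\ell_v+1+n^3$ and recall that $\cA_v^c$ has probability at most $e^{-\Delta/3}$ under both $\bP$ and $\tP$. This proves \eqref{eq:B}. In particular, with $\bP$-probability $1-o(1)$, all the events $\cB_v$ hold.

\paragraph{Step 2: The Expansion Under $H_1$.} Let $\bar e_v=e_v\one_{\cB_v}$. Since $\ell_v\le2$ on $\cB_v$,
\begin{equation}\label{eq:squares}
\sum_v\E_\bP\bar e_v^2=o(1),\qquad\sum_v\E_\bP[h_v^2\one_{\cB_v}]=O(1).
\end{equation}
Given $G_{[v-1]}$, the variable $e_v$ has mean zero under $\tP$. Hence
\[
\E_\bP[\bar e_v\mid G_{[v-1]}]=\tE[\ell_v\bar e_v\mid G_{[v-1]}]=\tE\big[(h_v+\bar e_v)\bar e_v-e_v\one_{\cB_v^c}\mid G_{[v-1]}\big].
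\]
By Cauchy--Schwarz, Proposition~\ref{prop:row}, Claim~\ref{cl:h} and \eqref{eq:B}, the expected absolute value of this is $o(1/n)$. After subtracting these conditional means, $\sum_v\bar e_v$ is a martingale with second moment $o(1)$. So $\sum_v\bar e_v\to0$ in $\bP$-probability.

On $\cB_v$, we have $\log\ell_v=h_v+e_v-\frac12(h_v+e_v)^2(1+O(\alpha))$. Summing and using \eqref{eq:squares},
\begin{equation}\label{eq:underP}
\log\Lambda-Z+\frac12\sum_vh_v^2\longrightarrow0\quad\text{in $\bP$-probability}.
\end{equation}
In particular, $\Lambda$ is tight under $\bP$. Every event $\mathcal S$ satisfies $\bP[\mathcal S]\le x\,\bQ[\mathcal S]+\bP[\Lambda>x]$ for all $x>0$. So convergence in $\bQ$-probability implies convergence in $\bP$-probability.

\paragraph{Step 3: The Statistic Under $H_0$.} Under $\bQ$, the $h_v$ are martingale differences. By Claim~\ref{cl:h}, their fourth moments sum to $o(1)$, and the sum of their conditional variances tends to $a^4/18$ in probability. Under these two conditions, the martingale central limit theorem \cite[Corollary 3.1]{HH80} says that $Z=\sum_vh_v$ converges in law to $\mathcal N(0,a^4/18)$.

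Also, $\sum_v(h_v^2-\E_\bQ[h_v^2\mid G_{[v-1]}])$ has second moment at most $\sum_v\E_\bQ h_v^4=o(1)$. Thus $\sum_vh_v^2-s^2\to0$ in $\bQ$-probability, and hence in $\bP$-probability. With \eqref{eq:underP}, this proves the expansion of $\log\Lambda$ under $H_1$.

\paragraph{Step 4: The Expansion Under $H_0$.} Let $\Lambda'=e^{Z-s^2/2}$. We have shown that there are events $\mathcal S$ with $\bP[\mathcal S]\to1$ on which $\Lambda/\Lambda'=1+o(1)$ uniformly. Fix $0<x_0\le x$. By the central limit theorem, $\E_\bQ[\Lambda'\one[|Z|\le x]]\le1+o(1)$. Therefore
\begin{align*}
e^{-x_0-s^2/2}\,\bQ[\mathcal S^c,|Z|\le x_0]&\le\E_\bQ\big[\Lambda'\one[|Z|\le x]\one_{\mathcal S^c}\big]\\
&\le1-\bP[\mathcal S,|Z|\le x]+o(1)\le\bP[|Z|>x]+o(1).
\end{align*}
Let $n\to\infty$, then $x\to\infty$, then $x_0\to\infty$. Tightness of $Z$ gives $\bQ[\mathcal S^c]\to0$, which is the expansion under $H_0$.

Finally, the limit law of $Z$ under $\bP$ is its limit law under $\bQ$ tilted by $e^{Z-a^4/36}$, which is $\mathcal N(a^4/18,a^4/18)$. This follows by testing against continuous functions of $Z$ with compact support, as in Le Cam's third lemma. \hfill\qed

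\subsection{Proof of Theorem~\ref{thm:tv} and Corollary~\ref{cor:test}}

By passing to subsequences, we may assume that $d_*/d\to a\in[0,\infty]$ and that one of the following cases holds for all $n$.

\paragraph{Case 1) $a<\infty$.} Let $s_0=a^2/\sqrt{18}$ and let $X$ be a standard Gaussian. By Theorem~\ref{thm:lan},
\[
\TV(\bP,\bQ)=\E_\bQ(1-\Lambda)_+\longrightarrow\E\big(1-e^{s_0X-s_0^2/2}\big)_+=\erf\Big(\frac{s_0}{2\sqrt2}\Big)=\erf\Big(\frac{a^2}{12}\Big).
\]
If $a>0$, each of the two errors of the test $Z>s^2/2$ tends to the probability that $X>s_0/2$. Their sum tends to $1-\erf(a^2/12)$. If $a=0$, every test has total error $1+o(1)$.

\paragraph{Case 2) $a=\infty$ and $d\ge\log^2n$.} By Claim~\ref{cl:small}, $s\to\infty$. The means of $Z$ under the two hypotheses are $0$ and $s^2$, and both variances are $O(s^3)$. By Chebyshev's inequality, the test has total error $O(1/s)$. So $\TV(\bP,\bQ)\to1$.

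\paragraph{Case 3) $a=\infty$ and $d<\log^2n$.} Here $np\ge(\log n)^{C_*}$. We count graphs, in the spirit of the entropy bound of \cite{BB24}. Almost surely, $G$ is determined by the order in $[0,2)$ of the $3n$ points $x^i_k$ and $x^i_k+1\pm\lambda$ in each coordinate $k$. So $\bP$ is supported on at most $(3n)^{3nd}=\exp(o(n^2p))$ graphs. Under $\bQ$, with high probability $G$ has at least $n^2p/4$ edges, and each such graph has probability at most $2^{-n^2p/4}$. Hence the support of $\bP$ has $\bQ$-probability $o(1)$. \hfill\qed

\section{Discussion}

We determined the asymptotic total variation between the $L_\infty$ model and $\Gnp$ for $1/n\le p\le1/2$, except when $np$ and $d$ are both polylogarithmic. We made no attempt to optimize the exponent $C_*$, and the proof gives a very large value. It would be interesting to know whether the threshold remains $np\log^{3/2}(1/p)$ for bounded average degree. We do not expect the Gaussian limit to persist there, since the number of 4-cycles in $\Gnp$ is then asymptotically Poisson.

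The recursion of Section~\ref{sec:cavity} uses the geometry only through Proposition~\ref{prop:sums} and the estimates of Section~\ref{sec:prelim}. One could therefore try to prove analogues of these estimates in other models. Two natural targets are the sphere with subpolynomial average degree, and the torus with $L_q$ distance for growing $q$, where \cite{BB24} conjecture a transition between triangles and 4-cycles.

\appendix
\section{Omitted Proofs from Section~\ref{sec:prelim}}\label{app}

\begin{proof}[Proof of Claim~\ref{cl:one}]
Along the edges of a forest, the differences of the latent positions are independent and uniform. Also $|\eta_e|\le1$, $\E|\eta_e|=2\lambda$ and $\E\eta_e=\E\xi_e=0$. This gives item 1.

If $\eta_{uv}=\eta_{vw}=-1$, then $u\approx w$. Further, $u\approx w$ implies $|\eta_{uw}|\le2\lambda$. So one of the three edges of any triangle has $|\eta_e|\le2\lambda$. Deleting that edge does not change $\rho(F)$, which gives the first part of item 2. For the second part, note that the triangle is the only graph with $|F|\ge3$ and $\rho(F)\le2$.

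In item 3, if $uw\notin F$, then $F\cup\{uw\}$ is a forest and we use independence. If $uw\in F$, we use independence along $F$ and $\E[|\eta_{uw}|\one[u\approx w]]\le4\lambda^2$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:small}]
Expanding over the coordinates,
\[
\E\xi_H=\sum_{F_1\cup\dots\cup F_d=H}\ \prod_{k=1}^d\E\eta_{F_k}.
\]
By Claim~\ref{cl:one}, $\E\eta_F=O(\lambda^3)$ for all nonempty $F$. So the tuples with $j$ nonempty sets contribute at most $(O(d\lambda^3))^j$ in absolute value, and
\[
\E\xi_H=d\,\E\eta_H+O(d^2\lambda^6).
\]
The sum of three independent uniform variables on $[-1,1]$ lies in $[-1,1]$ with probability $2/3$. Hence all four edges of $C_4$ have $\eta_e=-1$ with probability $\frac23\lambda^3$. As proper subgraphs of $C_4$ are forests, $\E\eta_{C_4}=(\frac23\lambda^3-\lambda^4)/(1-\lambda)^4$. With $\lambda=(1+o(1))L/d$, this gives the estimates for $\kappa$ and $s^2$, and $\E\xi_H=O(\kappa)$. A connected graph on four vertices other than $C_4$ is a tree or contains a triangle, so it has $\E\eta_H=O(\lambda^4)$.

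For the variance, two 4-cycles sharing at most one vertex give independent terms, by translation invariance. For the other pairs, the identity $z_e^2=r+(1-r)z_e$ yields
\[
\E_\bP[z_Cz_{C'}]=r^{|C\cup C'|}\sum_{A\subseteq C\cap C'}(1-r)^{|A|}\,\E\xi_{(C\triangle C')\cup A}.
\]
This is $O(r^4)$ if $C=C'$ and $O(r^{|C\cup C'|}\kappa)$ otherwise. The union $C\cup C'$ has at most six vertices and at least as many edges as vertices. Since $nr\ge1$,
\[
\Var_\bP[Z]=O\big(\kappa^2(nr)^4+\kappa^3(nr)^6\big)=O(s^2+s^3).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:gamma}]
By Cauchy--Schwarz, $|\gamma|\le\E\xi_e^2=1/r$. Next, $1+\gamma$ is a product of $d$ factors. Each factor is the probability of avoiding two antipodal arcs, divided by $(1-\lambda)^2$. It is $1+O(\lambda)$ always, and $1+O(\lambda^2)$ when the two points are not close. So $\log(1+|\gamma|)\le|\log(1+\gamma)|=O(d\lambda^2+J\lambda)$.
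\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:h}]
We drop the superscript $U$.

\textbf{Item 1.} Under $\bQ$, and under $\bP$ given $\bx^i$ and $\bx^j$, the summands of $\theta_{ij}$ are independent. They are bounded by $1$ and have second moment at most $r$. By Bernstein's inequality, $\theta_{ij}$ is within $\sqrt\Delta\log n$ of its mean with probability $1-n^{-\omega(1)}$. Under $\bQ$, the mean is zero. Under $\bP$, its absolute value is at most $nr^2|\gamma(\bx^i,\bx^j)|$. By Claim~\ref{cl:gamma}, this is $O(\log^2n)$ unless $J>\log^2n$, an event of probability $n^{-\omega(1)}$. Now take a union bound over $i,j$.

\textbf{Item 2.} Let
\begin{equation}\label{eq:Gamma}
\Gamma=\sum_{i<j}\theta_{ij}^2=\sum_{i<j}\sum_kz_{ik}^2z_{kj}^2+4\sum_{C}z_C,
\end{equation}
where all vertices and 4-cycles lie in $U$. Under either law, $\Gamma$ has mean $O(n^3r^2+n^4r^4\kappa)=O(n\Delta^2)$. Given $G_U$, the second moment of $h$ is $\kappa^2r^2\Gamma$. Its average is therefore $O(1/n)$.

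For the fourth moment, condition on $G_U$ and let $\bar\theta=\max|\theta_{ij}|$. Expand $(h/\kappa)^4$ as a sum over four pairs $ij$. A term survives only if every vertex that appears does so at least twice, and then each such vertex contributes a factor of at most $r$ in absolute value.
\begin{itemize}
\item Terms on two vertices contribute $O(r^2\Gamma\bar\theta^2)$.
\item Terms on three vertices contain a repeated pair, and contribute $O(nr^3\Gamma\bar\theta^2)$.
\item Terms on four vertices form two doubled pairs or a 4-cycle. By Cauchy--Schwarz, they contribute $O(r^4\Gamma^2)=O(n^2r^4\Gamma\bar\theta^2)$.
\end{itemize}
On $\cY_U$, the conditional fourth moment is thus at most $O(\kappa^2\Delta^2\bar\theta^2)\le\pl/\Delta$ times the conditional second moment. The complement of $\cY_U$ contributes $n^{-\omega(1)}$, since $|h|\le n^3$.

\textbf{Item 3.} The sum of the conditional variances has mean $s^2$. Under $\bQ$, the first sum on the right of \eqref{eq:Gamma} has variance $O(n^3r^2+n^4r^3)$, because only paths sharing an edge are dependent. The second has variance $O(n^4r^4)$. Both are $O(n\Delta^3)$. So the sum of the conditional variances has standard deviation
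\[
O\big(n\kappa^2r^2\sqrt{n\Delta^3}\big)=O\big((n\Delta)^{-1/2}\big)=o(1).\qedhere
\]
\end{proof}

\end{document}
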